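\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\haar}{\mathrm{m}}
\newcommand{\Ce}{\mathrm{C}}
\newcommand{\Ell}{\mathrm{L}}
\newcommand{\cspan}{\overline{\operatorname{span}}}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title{Short proofs for systems with quasi-discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the representation theorem of Abramov and
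Hahn--Parry: a totally ergodic or totally minimal system with
quasi-discrete spectrum is an affine automorphism system on the dual of
its group of quasi-eigenvalues. The only dynamical estimate needed is
Bessel's inequality along an orbit.

The same estimate gives short proofs of the classification of factors
and of the Haase--Moriakov theorem on Markov quasi-factors. An example
shows that the algebraic hypothesis of the latter cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Few classes of dynamical systems admit both a complete invariant and an
explicit model for each isomorphism class. The basic example is the class
of ergodic systems with discrete spectrum, which Halmos and von Neumann
\cite{HvN} identified with rotations of compact Abelian groups.

Abramov \cite{Abr} extended their result to totally ergodic systems with
\emph{quasi-discrete spectrum}, with affine automorphisms in place of
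rotations. Hahn and Parry \cite{HP65} obtained the topological version;
see also \cite[Chapter III]{Bro}. In these sources the representation
theorem is the combination of a uniqueness theorem and an existence
theorem.

The simplest proof known to us is the direct one of Haase and Moriakov
\cite[Theorems 3.4 and 4.1]{HM}. They express orbits of quasi-eigenvectors
as polynomial phases and apply Weyl's equidistribution theorem to obtain
unique ergodicity and orthogonality. They then identify the system with
one affine model, and reach the other models by a separate conjugacy
theorem. For a measure-preserving system they first construct a
topological model and show that it is totally minimal.

The main purpose of this note is to prove both forms of the representation
theorem (Theorems \ref{t.top} and \ref{t.meas}) more simply, and in the
generality of \cite{HM}: neither separability nor invertibility is
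assumed. We use two observations. First, quasi-eigenvectors are orthogonal
for \emph{any} invariant measure, by a short induction. Second, they can be
normalized so that they multiply and transform exactly like the characters
of any prescribed affine model. The theorem follows by comparing
integrals. We need no equidistribution theorem, no formula for the
iterates, no analysis of torsion, no unique ergodicity, no conjugacy
theorem and no topological model.

The ingredients have a history. Orthogonality of quasi-eigenvectors goes
back to Abramov and Hahn--Parry. The induction through
$\overline f\,T^nf$ occurs in \cite[Lemma 2]{ALR} and, relative to a factor,
in \cite[Theorem 5.1]{HM}, which builds on \cite{HP68}; we claim no novelty
for it. Choosing eigenfunctions multiplicatively is a classical device
from the discrete spectrum case. The map in Theorem \ref{t.top} is the
evaluation map of \cite{HM} with a different normalization. Our
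contribution is the short route through these ideas.

\medskip

Sections \ref{s.fac} and \ref{s.mqf} treat the other two principal results
of \cite{HM} and are not needed for the representation theorem. The first
is the classification of factors \cite[Theorem 5.6]{HM}, where we condense
the argument given there. The second is the theorem on Markov quasi-factors
\cite[Theorem 6.7]{HM}. Its original proof rests on Lesigne's polynomial
Wiener--Wintner theorem \cite{Les} and on a theorem of Fr\k{a}czek and
Lema\'nczyk about infinite self-joinings \cite{FL}. Ours uses neither.
We close with a negative answer to the question, left open in \cite{HM},
whether every Markov quasi-factor of a totally ergodic system with
quasi-discrete spectrum is a factor. We have not found such an example in
the literature.

\bigskip

\noindent{\bf Terminology and Notation.}
We follow \cite{EFHN,HM}. A topological system $\bK=(K;\varphi)$ is a
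continuous self-map of a non-empty compact Hausdorff space. A
measure-preserving system $\bX$ is a measure-preserving self-map $\varphi$
of a probability space. We write $Tf=f\circ\varphi$ in every system. A
system is {\bf totally minimal} ({\bf totally ergodic}) if $\varphi^n$ is
minimal (ergodic) for all $n\ge1$.

A {\bf Markov operator} between $\Ell^1$-spaces is a positive operator
that preserves $\one$ and the integral. It is a {\bf Markov embedding} if
it also preserves absolute values; it is then multiplicative on bounded
functions. A system $\bY$ is a {\bf factor} of $\bX$ if there is a Markov
embedding $\Ell^1(\bY)\to\Ell^1(\bX)$ commuting with $T$. The systems are
{\bf isomorphic} if the embedding can be chosen surjective.

\section{Algebraic and Dynamic Preliminaries}

\subsection{Signatures}
A {\bf signature} $(H,\Lambda,\iota)$ consists of an Abelian group $H$, an
endomorphism $\Lambda$ such that each element of $H$ is annihilated by some
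power of $\Lambda$, and an injective homomorphism $\iota$ from
$H_1:=\ker\Lambda$ to the circle group $\T$. A {\bf morphism} of signatures
is a homomorphism $\alpha$ with $\alpha\Lambda=\Lambda\alpha$ and
$\iota\alpha=\iota$ on $H_1$.

Since $\T$ is divisible, a homomorphism from a subgroup of an Abelian group
to $\T$ always extends to the whole group.

\subsection{Systems with quasi-discrete spectrum}
Let $A=\Ce(K)$ for a totally minimal system, or $A=\Ell^\infty(\bX)$ for a
totally ergodic one. The only consequence of these hypotheses that we use
is that, in $A$,
\begin{equation}\label{e.total}
 \fix(T^n)=\C\one\qquad(n\ge1).
\end{equation}
Let $\mu$ be the given measure of $\bX$, or any invariant probability
measure on $K$ (there is one by the Krylov--Bogolyubov theorem).

On the group of unimodular elements of $A$ consider the commuting
endomorphisms
\[
 \Lambda_nf:=\overline f\,T^nf\quad(n\ge1),\qquad \Lambda:=\Lambda_1,
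\]
and put $G_k:=\ker\Lambda^k$. We identify $G_1$, the group of unimodular
constants, with $\T$. If $f\in G_{k+1}$, then $\Lambda^kf$ is constant, so
$\Lambda^k\Lambda_nf=\Lambda_n\Lambda^kf=\one$. Thus
\begin{equation}\label{e.lower}
 \Lambda_n(G_{k+1})\subseteq G_k .
\end{equation}
The elements of $G:=\bigcup_kG_k$ are the {\bf quasi-eigenvectors}, and
those of $H:=\Lambda(G)\subseteq G$ are the {\bf quasi-eigenvalues}. The
{\bf signature of the system} is $(H,\Lambda,\iota)$, where $\iota$ is the
inclusion of $H_1=H\cap\T$ in $\T$. Note that $H_1$ is the group of
unimodular eigenvalues of $T$. The system has {\bf quasi-discrete
spectrum} if $G$ spans a dense subspace of $\Ce(K)$, respectively of
$\Ell^2(\bX)$.

\subsection{Affine automorphisms}
Given a signature $(H,\Lambda,\iota)$, let $H^*$ be the compact group of
all homomorphisms $H\to\T$, with Haar measure $\haar$. The characters
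$e_h(\gamma):=\gamma(h)$, $h\in H$, form an orthonormal basis of
$\Ell^2(H^*,\haar)$. Their linear combinations, the trigonometric
polynomials, are dense in $\Ce(H^*)$.

The map $\Phi h:=h\,\Lambda h$ is an automorphism of $H$, its inverse being
given by the finite product $\prod_{j\ge0}(\Lambda^jh)^{(-1)^j}$. For
$\eta\in H^*$, the {\bf affine automorphism system} $(H^*;\Phi^*,\eta)$ is
defined by the map $\psi(\gamma):=(\gamma\circ\Phi)\,\eta$. It preserves
$\haar$, and
\begin{equation}\label{e.model}
 e_h\circ\psi=\eta(h)\,e_{\Phi h}\qquad(h\in H).
\end{equation}

\subsection{Three lemmas}
These apply to topological and measure-preserving systems alike.

\begin{lemma}\label{l.bessel}
Let $\mu$ be an invariant probability measure of any system, and let
$w\in\Ell^2(\mu)$ satisfy $\int w\,d\mu\ne0$. Then
$\int\overline w\,T^nw\,d\mu\neq0$ for some $n\ge1$.
\end{lemma}

\begin{proof}
Otherwise the vectors $T^nw$, $n\ge0$, are pairwise orthogonal. They have
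equal norms and the same non-zero inner product with $\one$, contrary to
Bessel's inequality.
\end{proof}

In the next two lemmas we assume \eqref{e.total}.

\begin{lemma}\label{l.orth}
If $f\in G$ and $\int f\,d\mu\ne0$, then $f$ is constant. Hence two
elements of $G$ are either proportional or orthogonal in $\Ell^2(\mu)$.
\end{lemma}

\begin{proof}
This is clear on $G_1$. Assume it on $G_k$, and let $f\in G_{k+1}$ have
non-zero integral. By Lemma \ref{l.bessel}, some $\Lambda_nf$ has non-zero
integral. It lies in $G_k$ by \eqref{e.lower}, so it is a constant $c$.
Integrating $T^nf=cf$ gives $c=1$, and $f$ is constant by \eqref{e.total}.
\end{proof}

\begin{lemma}\label{l.norm}
Let $\eta\in H^*$ extend $\iota$. There is a homomorphism $h\mapsto f_h$
from $H$ to $G$ such that
\[
 \Lambda f_h=h\qquad\text{and}\qquad Tf_h=\eta(h)\,f_{\Phi h}
 \qquad(h\in H).
\]
Every element of $G$ is a constant multiple of some $f_h$, and
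$\int f_h\,d\mu=0$ for $h\ne\one$.
\end{lemma}

\begin{proof}
As $\eta$ is the identity on $H\cap\T$, the formula
$\chi(ch):=c\,\eta(h)$ defines a homomorphism $\T H\to\T$. Extend it to
$\chi:G\to\T$, and put
\[
 f_h:=f/\chi(f)\qquad\text{whenever }f\in G,\ \Lambda f=h .
\]
This is independent of the choice of $f$, because $\ker\Lambda=\T$. It is
multiplicative in $h$, and $\Lambda f_h=h$. Since $Tf=fh$ and
$\Lambda(fh)=\Phi h$,
\[
 f_{\Phi h}=\frac{Tf}{\chi(f)\,\eta(h)}=\frac{Tf_h}{\eta(h)} .
\]
For $h\neq\one$ the function $f_h$ is not constant, so its integral
vanishes by Lemma \ref{l.orth}.
\end{proof}

\section{Topological systems with quasi-discrete spectrum}

\begin{thm}[Representation]\label{t.top}
Let $\bK$ be a totally minimal system with quasi-discrete spectrum and
signature $(H,\Lambda,\iota)$. For every extension $\eta\in H^*$ of
$\iota$, the system $\bK$ is conjugate to $(H^*;\Phi^*,\eta)$.
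\end{thm}

\begin{proof}
With $f_h$ as in Lemma \ref{l.norm}, define a continuous map
\[
 \delta:K\to H^*,\qquad \delta(x)(h):=f_h(x).
\]
It is injective, since the $f_h$ span a dense subspace of $\Ce(K)$. The
identity $Tf_h=\eta(h)f_{\Phi h}$ says that
$\delta\circ\varphi=\psi\circ\delta$. Moreover, $e_h\circ\delta=f_h$, so
\[
 \int_Kp\circ\delta\,d\mu=\int_{H^*}p\,d\haar
\]
holds for $p=e_h$, and hence for all $p\in\Ce(H^*)$. As $\haar$ has full
support, no non-zero continuous $p\ge0$ vanishes on the compact set
$\delta(K)$. Thus $\delta$ is onto, and therefore a homeomorphism.
\end{proof}

\begin{rem}
Only \eqref{e.total} was used. This condition also holds if
$\fix(T)=\C\one$ and $H_1$ is torsion-free, because $\fix(T^n)$ is the sum
of the eigenspaces of the $n$-th roots of unity. Unique ergodicity is a
by-product: $\delta$ maps every invariant probability measure to $\haar$.
\end{rem}

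\begin{cor}[Isomorphism]\label{c.top}
Two totally minimal systems with quasi-discrete spectrum are conjugate if
and only if their signatures are isomorphic.
\end{cor}

\begin{proof}
Necessity is clear. A morphism of signatures $\alpha:\tilde H\to H$ is
injective, since a non-trivial $\Lambda$-invariant subgroup meets
$\tilde H_1$ non-trivially. So $\gamma\mapsto\gamma\circ\alpha$ is a
continuous epimorphism $H^*\to\tilde H^*$, bijective if $\alpha$ is. It
carries $(H^*;\Phi^*,\eta)$ to $(\tilde H^*;\Phi^*,\eta\circ\alpha)$, and
$\eta\circ\alpha$ extends $\iota$ if $\eta$ does. Apply Theorem \ref{t.top}.
\end{proof}

\section{Measure-preserving systems with quasi-discrete spectrum}

\begin{thm}[Representation]\label{t.meas}
Let $\bX$ be a totally ergodic system with quasi-discrete spectrum and
signature $(H,\Lambda,\iota)$. For every extension $\eta\in H^*$ of
$\iota$, the system $\bX$ is isomorphic to $(H^*,\haar;\Phi^*,\eta)$.
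\end{thm}

\begin{proof}
The functions $f_h$ of Lemma \ref{l.norm} form an orthonormal basis of
$\Ell^2(\bX)$. So $Ue_h:=f_h$ defines a unitary operator
$U:\Ell^2(H^*,\haar)\to\Ell^2(\bX)$. It preserves $\one$, hence integrals,
and it intertwines the dynamics by \eqref{e.model}.

On trigonometric polynomials $p$, the operator $U$ preserves products and
conjugates. Thus $U(q\circ p)=q\circ Up$ for every polynomial $q$ in $z$
and $\overline z$. Letting $q$ tend to $|z|$ uniformly on a disc containing
the ranges of $p$ and $Up$ gives $U|p|=|Up|$. By density this holds for all
$p\in\Ell^2$. In particular $U$ is isometric for the $\Ell^1$-norms, and it
extends to a surjective intertwining Markov embedding.
\end{proof}

This completes the proof of the representation theorem in both settings.
From now on, a {\bf QDS-system} is a totally ergodic system with
quasi-discrete spectrum.

\begin{cor}[Isomorphism]\label{c.meas}
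A QDS-system $\bY$ is a factor of (isomorphic to) a QDS-system $\bX$ if and
only if there is a morphism (an isomorphism) from the signature of $\bY$ to
that of $\bX$.
\end{cor}

\begin{proof}
An intertwining Markov embedding fixes constants and commutes with
$\Lambda$, so it restricts to a morphism. For the converse use Theorem
\ref{t.meas} and the epimorphism in the proof of Corollary \ref{c.top},
which preserves Haar measure.
\end{proof}

\section{Factors of systems with quasi-discrete spectrum}\label{s.fac}

We identify a factor with its $\Ell^2$-space $Y$, that is, with the
$\Ell^2$-space of a sub-$\sigma$-algebra such that $TY\subseteq Y$. The
orthogonal projection $P$ onto $Y$ is the conditional expectation. Recall
that the closed span of a group of unimodular functions is the
$\Ell^2$-space of the $\sigma$-algebra it generates.

\begin{lemma}\label{l.rel}
Let $Y$ be a factor of an arbitrary measure-preserving system, and let $f$
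be unimodular with $Pf\ne0$.
\begin{enumerate}
\item[a)] There is $n\ge1$ with $P\Lambda_nf\ne0$.
\item[b)] If $\Lambda_nf\in Y$, then $T^nPf=(\Lambda_nf)\,Pf$. If moreover
$T^n$ is ergodic, then $f\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g:=Pf$, a bounded function in $Y$.

a) The function $w:=f\overline g$ has integral $\|g\|_2^2>0$. By Lemma
\ref{l.bessel}, $\int(\Lambda_nf)\,g\,T^n\overline g\ne0$ for some $n$, and
$g\,T^n\overline g\in Y$.

b) The isometry $Vv:=\overline{\Lambda_nf}\;T^nv$ fixes $f$ and maps $Y$
into $Y$. So $Vg\in Y$ is as close to $f$ as $g$ is, which forces $Vg=g$.
This is the first claim. It implies $\overline fg\in\fix(T^n)$. If $T^n$ is
ergodic, $g$ is therefore a non-zero multiple of $f$.
\end{proof}

\begin{thm}\label{t.fac}
Every factor of a QDS-system is a QDS-system. The maps
\[
 Y\mapsto\Lambda(Y\cap G),\qquad N\mapsto\cspan\{f\in G:\Lambda f\in N\}
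\]
are mutually inverse order isomorphisms between the factors and the
$\Lambda$-invariant subgroups of $H$.
\end{thm}

\begin{proof}
Let $Y$ be a factor. We claim that $f\in G$ and $Pf\ne0$ imply $f\in Y$.
This is clear on $G_1$. If it holds on $G_k$ and $f\in G_{k+1}$, then Lemma
\ref{l.rel}\,a) and \eqref{e.lower} give $\Lambda_nf\in Y$ for some $n$,
and part b) gives $f\in Y$. Since $G$ is total, it follows that
$Y=\cspan(Y\cap G)$. The group $Y\cap G$ is $\Lambda$-invariant and contains
$\ker\Lambda$, so it is the full preimage of the $\Lambda$-invariant group
$\Lambda(Y\cap G)$.

Conversely, the preimage in $G$ of a $\Lambda$-invariant subgroup $N$ is a
$T$-invariant group containing the constants. Its closed span is a factor,
and by Lemma \ref{l.orth} it contains no further element of $G$.
\end{proof}

\section{Markov Quasi-Factors}\label{s.mqf}

As in \cite[Section 6]{HM}, all systems are now separable and invertible.
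We realize them as automorphisms of standard probability spaces. A system
$\bY$ is a {\bf Markov quasi-factor} of $\bX$ if some Markov operator
$M:\Ell^1(\bX)\to\Ell^1(\bY)$ with $MT=TM$ has dense range. A QDS-system has
{\bf order at most $2$} if $\Lambda^2H=\{\one\}$, that is, if $G=G_3$.

We use two standard facts about joinings \cite[Chapter 6]{Gla}. For every
intertwining Markov operator $M$ there is a joining $\lambda$ with
\begin{equation}\label{e.join}
 \int Mf\cdot\overline v=\int f\otimes\overline v\,d\lambda
 \qquad(f\in\Ell^\infty(\bX),\ v\in\Ell^\infty(\bY)).
\end{equation}
Also, almost every ergodic component of a joining of two ergodic systems is
again a joining of them.

The next lemma contains the order two case of a theorem of Pi\k{e}kniewska
\cite{Pie}, together with \cite[Theorem 6.4]{HM}. Ergodic joinings are also
used to compare quasi-eigenvalues in \cite[Section 3]{ALR}.

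\begin{lemma}\label{l.mqf}
Let $\bY$ be a Markov quasi-factor of a QDS-system $\bX$ of order at most
$2$. Then $\bY$ is a QDS-system of order at most $2$, and, inside $\T$,
\[
 H_1(\bY)\subseteq H_1(\bX),\qquad \Lambda H(\bY)\subseteq\Lambda H(\bX).
\]
\end{lemma}

\begin{proof}
The adjoint of $M$ is injective on $\Ell^\infty(\bY)$, fixes $\one$ and
commutes with $T$. Hence $\bY$ is totally ergodic and
$H_1(\bY)\subseteq H_1(\bX)$. Consider the group
\[
 G':=\{g\in G_3(\bY):\Lambda^2g\in\Lambda H(\bX)\}\supseteq\T .
\]
It suffices to show that $G'$ is total, for then $G'=G(\bY)$ by Lemma
\ref{l.orth}.

Let $\bZ$ be an ergodic joining of $\bX$ and $\bY$, and let $P$ project
$\Ell^2(\bZ)$ onto $Y:=\Ell^2(\bY)$. We claim that
\begin{equation}\label{e.claim}
 Pf\in\C\,G'\qquad\text{for all }f\in G(\bX).
\end{equation}
Suppose $Pf\ne0$, and let $c$ be the constant $\Lambda^2f$. By Lemma
\ref{l.rel}\,a), some $u:=\Lambda_nf$ has $Pu\ne0$. Since
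$\Lambda u=\Lambda_n\Lambda f=c^n\in Y$ and $\bZ$ is ergodic, part b) gives
$u\in Y$. Part b), now applied to $f$, gives $T^nPf=u\,Pf$. As $\bY$ is
totally ergodic, $|Pf|$ is constant. So $Pf$ is a multiple of a unimodular
$g\in Y$ with $\Lambda_ng=u$. From
$\Lambda_n\Lambda^2g=\Lambda^2u=\one$ we see that $d:=\Lambda^2g$ is
constant, so $d\in H_1(\bY)\subseteq H_1(\bX)$. Finally,
\[
 d^n=\Lambda_n\Lambda g=\Lambda u=c^n .
\]
By total ergodicity, $H_1(\bX)$ contains no non-trivial root of unity.
Thus $d=c$ and $g\in G'$, which proves \eqref{e.claim}.

Now let $v\in\Ell^\infty(\bY)$ be orthogonal to $G'$. Apply \eqref{e.claim}
to the ergodic components of $\lambda$ in \eqref{e.join}. This gives
$\int Mf\cdot\overline v=0$ for all $f\in G(\bX)$, hence for all
$f\in\Ell^1(\bX)$, and so $v=0$. The projection onto $\cspan\,G'$ is a
conditional expectation and thus preserves boundedness. By what we just
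proved, it fixes every bounded function. So $G'$ is total.
\end{proof}

The remaining algebraic step is the one in \cite{HM}.

\begin{thm}\label{t.mqf}
Let $\bX$ be a QDS-system of order at most $2$ whose group of eigenvalues
is free Abelian. Then every Markov quasi-factor $\bY$ of $\bX$ is a factor
of $\bX$.
\end{thm}

\begin{proof}
By Lemma \ref{l.mqf},
$\Lambda H(\bY)\subseteq\Lambda H(\bX)\subseteq H_1(\bX)$. So
$\Lambda H(\bY)$ is free, with basis $(b_j)$, say. Choose $h_j\in H(\bY)$
and $h_j'\in H(\bX)$ with $\Lambda h_j=b_j=\Lambda h_j'$. Then $H(\bY)$ is
the direct product of $H_1(\bY)$ and the free Abelian group on the $h_j$.
The inclusion $H_1(\bY)\subseteq H_1(\bX)$ and the assignment
$h_j\mapsto h_j'$ define a morphism of signatures. Apply Corollary
\ref{c.meas}.
\end{proof}

Freeness cannot be omitted. To see this we use Abramov's existence theorem:
every signature with $H$ countable and torsion-free is the signature of a
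separable invertible QDS-system \cite{Abr}, \cite[Theorem 4.4]{HM}. The
device of averaging Markov operators is borrowed from \cite{FL}.

\begin{exa}
Write groups additively and fix an embedding $\iota:\Z\oplus\Q\to\T$. An
Abelian extension $0\to\Z\to E\xrightarrow{\pi}\Q\to0$ defines a
torsion-free signature of order $2$ by
\[
 H_E:=E\oplus\Q,\qquad\Lambda(e,q):=(0,\pi e),\qquad\ker\Lambda=\Z\oplus\Q .
\]
Let $\bX$ realize the split extension $E_0=\Z\oplus\Q$. Let $\bY$ realize a
non-split extension $E$, which exists since
$\operatorname{Ext}(\Q,\Z)\ne0$. A morphism $H_E\to H_{E_0}$ is the identity
on $\ker\Lambda$, so it would yield a retraction of $E$ onto $\Z$. Hence
$\bY$ is not a factor of $\bX$.

For $q\in\Q$ let $X(q)$ be the closed span of all $f\in G(\bX)$ with
$\Lambda^2f=\iota(0,q)$, and define $Y(q)$ likewise. These spaces decompose
$\Ell^2(\bX)$ and $\Ell^2(\bY)$ orthogonally. Put $Q_k:=\frac1{k!}\Z$. By
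Theorem \ref{t.fac}, the sums $\bigoplus_{q\in Q_k}X(q)$ and
$\bigoplus_{q\in Q_k}Y(q)$ are the factors belonging to the respective
subgroups $\pi^{-1}(Q_k)\oplus\Q$. Both extensions split over the cyclic
group $Q_k$, so Corollary \ref{c.meas} gives an isomorphism $U_k$ from the
first factor onto the second. It commutes with $\Lambda$ and fixes
constants, so it maps $X(q)$ unitarily onto $Y(q)$ for $q\in Q_k$.

Let $P_k$ be the projection onto the first factor. It commutes with $T$,
since that factor is invertible by Theorem \ref{t.meas}. Thus
\[
 M:=\sum_{k\ge1}2\cdot3^{-k}\,U_kP_k
\]
is an intertwining Markov operator. If $m$ is the least index with
$q\in Q_m$, then $M$ acts on $X(q)$ as
$2\cdot3^{-m}\bigl(U_m+\sum_{k>m}3^{m-k}U_k\bigr)$. The last sum has norm at
most $1/2$, so $M$ maps $X(q)$ onto $Y(q)$. Therefore $M$ has dense range,
and $\bY$ is a Markov quasi-factor of $\bX$.
\end{exa}

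\end{document}
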